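\documentclass[a4paper,12pt,reqno]{amsart}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Halved monotone triangles]{A short proof of the operator formula for halved monotone triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer expressed the number of halved monotone triangles with prescribed bottom row by
applying shift operators to a product of linear factors. We give a short, self-contained proof
of this formula. Instead of summing the formula for $n-1$ rows over all possible penultimate
rows, we take differences of the formula for $n$ rows. Only a telescoping sum, Pascal's rule and
the Vandermonde determinant are needed. The same argument proves the operator formula for
ordinary monotone triangles and H\"ongesberg's weighted formula for halved ones.
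\end{abstract}

\maketitle

\section{Introduction}

Operator formulas entered the enumeration of alternating sign matrices with Fischer's
formula~\cite{F06} for the number of monotone triangles with given bottom row.
In~\cite{F09} she found a companion that belongs to vertically symmetric alternating sign
matrices. This article gives a simple proof of the companion.

We begin with the definition. A {\it halved monotone triangle} with $n$ rows is an array of
integers $(a_{i,j})_{1 \le i \le n,\, 1 \le j \le \lceil i/2 \rceil}$ that satisfies each of the
inequalities
$$
a_{i+1,j} \le a_{i,j}, \qquad a_{i,j} \le a_{i+1,j+1}, \qquad a_{i,j} < a_{i,j+1}
$$
whenever both of its sides exist. Here is an example with five rows.
$$
\begin{array}{ccccc}
  &   &   &   & 5 \\
  &   &   & 3 &   \\
  &   & 2 &   & 6 \\
  & 2 &   & 3 &   \\
1 &   & 2 &   & 5
\end{array}
$$
Those with $2m$ rows, bottom row $(1,\ldots,m)$ and all entries at most $m$ encode the
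vertically symmetric alternating sign matrices of order $2m+1$, see~\cite{F09}.

Throughout, $x$ is a fixed integer and $m=\lceil n/2 \rceil$. The shift operator $E_i$ replaces
$k_i$ by $k_i+1$ in a function of $k=(k_1,\ldots,k_m)$. Operators are always applied before values
are substituted for the variables. Let
$$
P_n(k) = \prod_{1 \le i < j \le m} \frac{(k_j-k_i)(2x+1-k_i-k_j)}{(j-i)(j+i-1)}
$$
for odd $n$, and
$$
P_n(k) = \prod_{1 \le i < j \le m} \frac{(k_j-k_i)(2x+2-k_i-k_j)}{(j-i)(j+i)}
\prod_{i=1}^{m} \frac{x+1-k_i}{i}
$$
for even $n$.

\begin{theo}[{Fischer \cite[Theorem~1]{F09}}]
\label{main}
Let $n \ge 1$ and let $k_1 < \dots < k_m \le x$ be integers. The number of halved monotone
triangles with $n$ rows, bottom row $k$ and all entries at most $x$ is
$$
F_n(k) := \left( \prod_{1 \le p < q \le m}
E_p (E_p^{-1} + E_q^{-1} - \id)(E_p^{-1} + E_q - \id) \right) P_n(k).
$$
\end{theo}

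The proof in \cite{F09} extends the counting function to a polynomial on $\mathbb{Z}^m$, bounds
its degree, derives two symmetries from the recursion and computes a leading coefficient. For
ordinary monotone triangles, Fischer later found a much shorter route \cite{F10}, see also
\cite{F16}: one applies a summation operator, which describes the addition of a row, directly to
the formula. The result is an alternating sum with one term for each omitted
variable \cite[Lemma~1]{F10}. After the missing operator factors have been inserted in each term,
this sum is recognized as the expansion of a larger determinant \cite[Lemma~2]{F10}.
H\"ongesberg \cite[Theorem~3.1 and Section~5]{H} used summation operators to prove a weighted
version of Theorem~\ref{main}. These are the closest predecessors of our proof that we know of.

We also use induction on $n$, but compute in the opposite direction. Taking one difference in each
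of the first $\lfloor n/2 \rfloor$ variables turns $F_n$ into $F_{n-1}$, essentially by Pascal's
rule. When these differences are undone from left to right, each boundary term is either zero or
exactly the one summand that is still missing. The recursion for the triangles thus appears term by
term, and there is no alternating sum to derive or to reassemble. Nor does the proof of
Theorem~\ref{main} require summation operators for non-increasing arguments, degree bounds, or
inverses of operators other than shifts.

Several ingredients are not new. The operator $V$ below, and the use of antisymmetry to make it
vanish on a diagonal, are taken from \cite{F06,F10}. The reflection in the last variable and the
determinants for $P_n$ occur in \cite[Sections~5 and~6]{F09}. It is also known that difference
operators delete bottom entries of a triangle, see \cite{F11} and \cite[Theorem~3.2]{H}; there
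they are applied to an operator formula that has already been proved. Verifying a formula through
a difference equation and boundary conditions is familiar from the coordinate Bethe ansatz (see
\cite[Section~2.3]{BCPS}) and from Zeilberger's proof of the alternating sign matrix
theorem~\cite{Z}. Our contribution is the shortcut provided by Lemma~\ref{tele}. No result from
these papers is assumed.

\medskip

The proof occupies Sections~\ref{rec}--\ref{derivation}. In Section~\ref{rec} we give three
conditions that imply the recursion for halved monotone triangles. In Section~\ref{product} we
compute the differences of $P_n$, and in Section~\ref{derivation} we check the three conditions
for $F_n$. Section~\ref{further}, which is not needed for Theorem~\ref{main}, treats ordinary
monotone triangles and the weighted enumeration.

\section{The recursion and a telescoping sum}
\label{rec}

Let $\gamma_n(k)$ be the number of triangles in Theorem~\ref{main}, so that $\gamma_1=1$. For
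$n \ge 2$, the row above the bottom row has $r=\lfloor n/2 \rfloor$ entries. If $n$ is even, we set
$k_{m+1}=x$. The possible rows $l=(l_1,\ldots,l_r)$ are then the strictly increasing integer
sequences with $k_i \le l_i \le k_{i+1}$ for all $i$. We write $l \prec k$ for these and have
\begin{equation}
\label{recursion}
\gamma_n(k) = \sum_{l \prec k} \gamma_{n-1}(l).
\end{equation}
If the entries of $l$ are chosen from left to right, then $l_i$ runs from $k'_i$ to $k_{i+1}$, where
$$
k'_1=k_1, \qquad k'_i = \max(k_i, l_{i-1}+1) \quad (2 \le i \le m).
$$
We put $D_i=\id-E_i$ and $V(X,Y)=1-Y+XY$. Thus $V(E_i,E_{i+1})=\id-E_{i+1}D_i$.

\begin{lem}
\label{tele}
Let $n \ge 2$, and let $F$ and $f$ be functions on $\mathbb{Z}^m$ and $\mathbb{Z}^r$, respectively,
such that
\begin{enumerate}
\item[(a)] $V(E_i,E_{i+1})F$ vanishes at $k_i=k_{i+1}$, for $1 \le i < m$;
\item[(b)] if $n$ is even, then $F$ vanishes at $k_m=x+1$;
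\item[(c)] $(D_1 \cdots D_r F)(k_1,\ldots,k_m) = f(k_1,\ldots,k_r)$.
\end{enumerate}
Then $F(k)=\sum_{l \prec k} f(l)$ whenever $k_1 < \dots < k_m \le x$.
\end{lem}

{\it Proof.} Let $G_0=F$ and $G_i=D_iG_{i-1}$. Fix $i$ with $1 \le i<m$, and display only the
arguments in positions $i$ and $i+1$. As $D_1,\ldots,D_{i-1}$ act on other variables, $G_{i-1}$
inherits condition (a) for this $i$, which says that $G_{i-1}(b,b)=G_i(b,b+1)$. Hence, for
$a \le b$,
$$
G_{i-1}(a,b) = \sum_{t=a}^{b-1} G_i(t,b) + G_{i-1}(b,b)
= \sum_{t=a}^{b} G_i\bigl(t,\max(b,t+1)\bigr).
$$
We use this for $i=1,\ldots,m-1$ in turn, with $(a,b)=(k'_i,k_{i+1})$. This is allowed because
$k'_i \le k_i+1 \le k_{i+1}$, and it gives
$$
F(k) = \sum_{l_1=k'_1}^{k_2} \cdots \sum_{l_{m-1}=k'_{m-1}}^{k_m}
G_{m-1}(l_1,\ldots,l_{m-1},k'_m).
$$
If $n$ is odd, then $r=m-1$ and the summand is $f(l)$ by (c). If $n$ is even, then $r=m$, and by
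(b) the function $G_{m-1}$ vanishes when its last argument is $x+1$. Since $k'_m \le x+1$, the
summand equals the (possibly empty) telescoping sum $\sum_{l_m=k'_m}^{x} G_m(l_1,\ldots,l_m)$, and
$G_m=f$ by (c). \qed

\section{Differences of the product $P_n$}
\label{product}

\begin{lem}
\label{diff}
Let $n \ge 2$. Then
$$
D_1 \cdots D_r P_n =
\begin{cases}
P_{n-1}(k_1,\ldots,k_r) & \text{if $n$ is even,} \\
E_1 \cdots E_r P_{n-1}(k_1,\ldots,k_r) & \text{if $n$ is odd.}
\end{cases}
$$
\end{lem}

{\it Proof.} Consider the polynomials $b_d(t)=\binom{x-t+\lceil d/2 \rceil}{d}$ for $d \ge 0$. With
$z_i=x+\frac12-k_i$ and $y_i=x+1-k_i$, we have
$$
b_{2e}(k_i) = \frac{1}{(2e)!} \prod_{s=1}^{e} \bigl(z_i^2-(s-\tfrac12)^2\bigr), \qquad
b_{2e+1}(k_i) = \frac{y_i}{(2e+1)!} \prod_{s=1}^{e} (y_i^2-s^2),
$$
while the definition of $P_n$ reads
\begin{equation}
\label{squares}
P_{2m-1} = \frac{\prod_{i<j} (z_i^2-z_j^2)}{0!\,2! \cdots (2m-2)!}, \qquad
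P_{2m} = \frac{y_1 \cdots y_m \prod_{i<j} (y_i^2-y_j^2)}{1!\,3! \cdots (2m-1)!}.
\end{equation}
By Vandermonde's evaluation, $\det_{1 \le i,j \le m} p_j(u_i)=\prod_{i<j}(u_i-u_j)$ for any monic
polynomials $p_j$ of degree $m-j$. Therefore, for all $n \ge 1$,
$$
P_n = \det_{1 \le i,j \le m} b_{n+1-2j}(k_i).
$$
The operator $D_i$ acts on row $i$ only. By Pascal's rule, $b_d(t)-b_d(t+1)$ equals $b_{d-1}(t)$
for odd $d$, and $b_{d-1}(t+1)$ for even $d>0$. This settles the case of even $n$. If $n$ is odd,
the last column consists of ones, and $D_1 \cdots D_{m-1}$ turns it into $(0,\ldots,0,1)^T$. What
remains is $\det_{1 \le i,j \le m-1} b_{n-2j}(k_i+1)$, as claimed. \qed

\section{Derivation of the formula}
\label{derivation}

{\it Proof of Theorem~\ref{main}.} We have $F_n=\Omega_m P_n$, where
$$
\Omega_m = \prod_{1 \le p<q \le m} W(E_p,E_q), \qquad
W(X,Y) = X(X^{-1}+Y^{-1}-1)(X^{-1}+Y-1).
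$$
Since $F_1=1=\gamma_1$, the theorem follows from \eqref{recursion} by induction once we show that
$F=F_n$ and $f=F_{n-1}$ satisfy the conditions of Lemma~\ref{tele}. Each condition comes from one
property of $W$.

(a) {\it The product $V(X,Y)W(X,Y)=V(X,Y)V(Y,X)(X^{-1}+Y^{-1}-1)$ is symmetric.} Exchanging $E_i$
and $E_{i+1}$ permutes the factors of $\Omega_m$ with $(p,q) \ne (i,i+1)$. Thus
$V(E_i,E_{i+1})\Omega_m$ commutes with the exchange of $k_i$ and $k_{i+1}$. By \eqref{squares},
this exchange reverses the sign of $P_n$. So it also reverses the sign of $V(E_i,E_{i+1})F_n$,
which therefore vanishes at $k_i=k_{i+1}$.

(b) {\it We have $W(X,Y^{-1})=W(X,Y)$.} Conjugation by the reflection $k_m \mapsto 2x+2-k_m$ turns
$E_m$ into $E_m^{-1}$ and fixes the other shifts. As $E_m$ occurs in $\Omega_m$ only as the second
argument of $W$, the reflection commutes with $\Omega_m$. It sends $y_m$ to $-y_m$, so for even $n$
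it reverses the sign of $P_n$, and hence that of $F_n$. Therefore $F_n$ vanishes at $k_m=x+1$.

(c) {\it We have $W(X,1)=X^{-1}$.} The $D_i$ commute with $\Omega_m$. For even $n$,
Lemma~\ref{diff} gives $D_1 \cdots D_m F_n=\Omega_m P_{n-1}=F_{n-1}$. For odd $n$, it gives
$$
D_1 \cdots D_{m-1} F_n = \Omega_{m-1} \left( \prod_{p=1}^{m-1} W(E_p,E_m)E_p \right) P_{n-1}
= \Omega_{m-1}P_{n-1} = F_{n-1},
$$
because $P_{n-1}$ does not involve $k_m$, so that $E_m$ may be replaced by $\id$. \qed

\section{Ordinary monotone triangles and a weighted enumeration}
\label{further}

For ordinary monotone triangles with $m$ rows, the formula of \cite{F06} is
$$
\alpha_m = \left( \prod_{1 \le p<q \le m} V(E_q,E_p) \right) \det_{1 \le i,j \le m} \binom{k_i}{j-1}.
$$
Condition (a) holds for $\alpha_m$ because $V(X,Y)V(Y,X)$ is symmetric. By Pascal's rule,
$D_1 \cdots D_{m-1}$ turns the determinant into the corresponding one of order $m-1$. Since
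$V(1,X)=1$, we get $D_1 \cdots D_{m-1}\alpha_m=\alpha_{m-1}$. The odd case of Lemma~\ref{tele}, in
which $x$ plays no role, now shows that $\alpha_m$ satisfies the recursion for monotone triangles.
As $\alpha_1=1$, this proves the formula.

\medskip

We return to halved monotone triangles and add a weight. Following \cite{H}, an entry $a_{i,j}$ with
$i<n$ is {\it special} if $a_{i+1,j}<a_{i,j}<a_{i+1,j+1}$, where the second inequality is dropped
if $a_{i+1,j+1}$ does not exist. The weight of a triangle is $Q$ raised to the number of its special
entries. Put $B_i=QE_i$ and $A_i=D_i+B_i$, and let $\Omega^Q_m$ be defined like $\Omega_m$, with
$W$ replaced by
$$
W_Q(X,Y) = X(X^{-1}+Y^{-1}+Q-2)(X^{-1}+Y+Q-2).
$$
The next statement is \cite[Theorem~3.1]{H}, except that there the shift $\prod_{p<q}E_p^{-1}$ is
absorbed into $P_n$.

\begin{theo}[H\"ongesberg]
The total weight of the triangles in Theorem~\ref{main} is $F^Q_n(k)$, where
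$F^Q_n=\Omega^Q_m P_n$ for odd $n$ and $F^Q_n=A_1 \cdots A_m\Omega^Q_m P_n$ for even $n$.
\end{theo}

{\it Proof.} Again $F^Q_1=1$, so let $n \ge 2$. We work with polynomials over $\mathbb{Q}(Q)$. As
$D_i$ lowers the degree in $k_i$, a geometric series inverts $A_i=Q\id-(Q-1)D_i$. Let
$K=(A_1 \cdots A_m)^{-1}F^Q_n$ and $V_Q(X,Y)=1+(Q-2)Y+XY$. Then $V_QW_Q$ is symmetric,
$W_Q(X,Y^{-1})=W_Q(X,Y)$ and $W_Q(E_p,\id)=E_p^{-1}A_p^2$. Moreover, $A_1 \cdots A_m$ is symmetric,
and $A_m$ and $B_m$ both act as multiplication by $Q$ on polynomials that do not involve $k_m$. The
arguments of Section~\ref{derivation} therefore give the following.
\begin{enumerate}
\item[(a$'$)] $V_Q(E_i,E_{i+1})K=(A_{i+1}-E_{i+1}D_i)K$ vanishes at $k_i=k_{i+1}$.
\item[(b$'$)] If $n$ is even, then $K=\Omega^Q_mP_n$ vanishes at $k_m=x+1$.
\item[(c$'$)] $D_1 \cdots D_rK$ is $F^Q_{n-1}$ for even $n$ and $Q^{-1}F^Q_{n-1}$ for odd $n$.
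\end{enumerate}
For $1 \le i<m$, let $G=D_1 \cdots D_{i-1}A_{i+2} \cdots A_mK$ and display only the arguments in
positions $i$ and $i+1$. For $a<b$, telescoping and (a$'$) give
\begin{align*}
(B_iA_{i+1}G)(a,b) &= Q\sum_{a<t<b} (D_iA_{i+1}G)(t,b) + (D_iB_{i+1}G)(b,b), \\
(A_iA_{i+1}G)(a,b) &= (D_iA_{i+1}G)(a,b) + (B_iA_{i+1}G)(a,b).
\end{align*}
Starting from $F^Q_n=A_1 \cdots A_mK$, we apply these identities for $i=1,\ldots,m-1$ in turn, with
$(a,b)=(k_i,k_{i+1})$, and call the new $i$-th argument $l_i$. A factor $Q$ arises exactly if
$k_i<l_i<k_{i+1}$. The operator $A_{i+1}$ becomes $B_{i+1}$ exactly if $l_i=k_{i+1}$, and this
removes the choice $l_{i+1}=k_{i+1}$ in the next step. With $H=D_1 \cdots D_{m-1}K$, we obtain
$$
F^Q_n(k) = \sum_{\substack{l_1<\dots<l_{m-1} \\ k_i \le l_i \le k_{i+1}}}
Q^{\#\{i<m \,:\, k_i<l_i<k_{i+1}\}} \, (CH)(l_1,\ldots,l_{m-1},k_m),
$$
where $C=B_m$ if $m>1$ and $l_{m-1}=k_m$, and $C=A_m$ otherwise. If $n$ is odd, then
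$CH=F^Q_{n-1}$ by (c$'$). If $n$ is even, then (b$'$) and (c$'$) give
$$
(B_mH)(l_1,\ldots,l_{m-1},k_m) = Q\sum_{l_m=k_m+1}^{x} F^Q_{n-1}(l_1,\ldots,l_m),
$$
and $A_m=D_m+B_m$ adds the term $l_m=k_m$ with coefficient $1$. In both cases, $F^Q_n(k)$ is the sum
over all $l \prec k$ of $F^Q_{n-1}(l)$, multiplied by one factor $Q$ for each special entry of $l$.
This is the weighted form of \eqref{recursion}, and the theorem follows by induction. \qed

\begin{thebibliography}{9}

\bibitem{BCPS}
A. Borodin, I. Corwin, L. Petrov and T. Sasamoto, Spectral theory for the $q$-Boson particle
system, arXiv:1308.3475.

\bibitem{F06}
I. Fischer, The number of monotone triangles with prescribed bottom row,
{\it Adv. Appl. Math.} {\bf 37} (2006), 249--267.

\bibitem{F09}
I. Fischer, An operator formula for the number of halved monotone triangles with prescribed bottom
row, {\it J. Combin. Theory Ser. A} {\bf 116} (2009), 515--538; arXiv:math/0702637.

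\bibitem{F10}
I. Fischer, The operator formula for monotone triangles -- simplified proof and three
generalizations, {\it J. Combin. Theory Ser. A} {\bf 117} (2010), 1143--1157; arXiv:0903.4628.

\bibitem{F11}
I. Fischer, Refined enumerations of alternating sign matrices: monotone $(d,m)$-trapezoids with
prescribed top and bottom row, arXiv:0907.0401.

\bibitem{F16}
I. Fischer, Short proof of the ASM theorem avoiding the six-vertex model,
{\it J. Combin. Theory Ser. A} {\bf 144} (2016), 139--156.

\bibitem{H}
H. H\"ongesberg, Refined enumeration of halved monotone triangles and applications to vertically
symmetric alternating sign trapezoids, arXiv:1907.13250.

\bibitem{Z}
D. Zeilberger, Proof of the alternating sign matrix conjecture,
{\it Electron. J. Combin.} {\bf 3} (1996), no.~2, R13.

\end{thebibliography}

\end{document}
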